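\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\bk}{\mathrm{bulk}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dto}{\xrightarrow{\;d\;}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
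\numberwithin{equation}{section}

\title[Almost additivity and Gaussian limits for half-space polymers]
{Almost additivity and Gaussian limits\\ for half-space directed polymer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A directed polymer in a random half-space binds to the wall when the wall is
sufficiently attractive. Ginsburg showed that whenever the wall raises the free
energy per unit length, the free energy has linear variance and a Gaussian limit.
His proof rests on pinning estimates and coalescing couplings of polymers.
We give a short proof that uses neither. One deterministic inequality, valid at
both positive and zero temperature, combines with a martingale moment bound to show
that forcing the polymer through a given point of the wall has bounded cost in $L^2$.
Both variance bounds follow from this, and the Gaussian limit reduces to the central
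limit theorem for i.i.d.\ sums. The weights may take either sign and need only
twelve moments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, main results, and proof ideas}

Kardar \cite{Kar85} predicted that a directed polymer in a random half-space passes
from an unbound to a bound phase as the attraction of the wall grows. In the bound
phase the polymer should stay near the wall and its free energy should be
asymptotically Gaussian. Exact formulas have confirmed this picture for solvable
models, including last passage percolation \cite{BR01,DDY26} and the log-Gamma
polymer \cite{BW23,IMS22,DZ24}.

For general weights, Ginsburg \cite{Gin23} derived the bound phase from a single
hypothesis, \emph{LLN separation}, which says that the wall changes the leading order
of the free energy. The zero temperature case has an antecedent in the slow bond
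problem, where Gaussian fluctuations were deduced from the pinning of geodesics by an
argument proposed in \cite{BSS14} and carried out in \cite{BSS17}. These proofs are
geometric. They locate the polymer and then use coalescence to decouple its distant
parts.

The purpose of this paper is to prove the main theorem of \cite{Gin23} by comparing
free energies directly. The approach draws on the theories of disordered pinning
\cite{AZ96,GT06} and of almost additive functionals \cite{MS20}, as detailed in
Remark~\ref{rem:credit}.

\subsection{Model}\label{sec:model}
We follow the notation of \cite{Gin23}. The half-space is
$\HH\coloneqq\Z_{\ge0}\times\Z$ and the wall is $\V\coloneqq\{0\}\times\Z$. The second
coordinate of a site is its \emph{height}, and the sites of a given height form a
\emph{row}. The sites carry independent real weights $\omega(x,t)$, distributed as
$\X$ off the wall and as $\Y$ on it. We assume throughout that
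\begin{enumerate}[label=(\alph*)]
\item\label{A1} $\E|\X|^{12}<\infty$ and $\E|\Y|^{12}<\infty$;
\item\label{A2} $\P(\Y>z)>0$ for every $z\in\R$.
\end{enumerate}
This covers the setting of \cite{Gin23}, where $\X$ and $\Y$ are both positive and
unbounded and have an exponential moment.

For $u,v\in\HH$, let $\Pi(u;v)$ be the set of paths in $\HH$ from $u$ to $v$ with
steps $(\pm1,1)$. We write $\pi(t)$ for the position of a path $\pi$ at height $t$,
and $H(\pi)$ for the sum of its weights, including both endpoints. The free energy and
the last passage time are
\[
 F(u;v)\coloneqq\log\sum_{\pi\in\Pi(u;v)}e^{H(\pi)},\qquad
 L(u;v)\coloneqq\max_{\pi\in\Pi(u;v)}H(\pi).
\]
The \emph{polymer measure} $\Q^{u;v}$ gives $\pi$ the mass $e^{H(\pi)-F(u;v)}$, and a
\emph{geodesic} is a path attaining $L(u;v)$. The letter $G$ stands for either $F$ or
$L$, and we call it the free energy in both cases. The integer $n$ is always even and
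positive.

\subsection{Main results}

\begin{definition}[LLN separation]
Let $G^\bk$ be the free energy of the model in which the wall weights also have the
law of $\X$, and put
\[
 g\coloneqq\lim_{n\to\infty}\frac{\E G(0,0;0,n)}{n},\qquad
 g^\bk\coloneqq\lim_{n\to\infty}\frac{\E G^\bk(0,0;0,n)}{n}.
\]
Superadditivity gives the existence of both limits in $(-\infty,\infty]$.
The model has \emph{LLN separation} if $g>g^\bk$.
\end{definition}

Our main theorem contains \cite[Theorem 1.7]{Gin23}. Its hypotheses are weaker, and it
also asserts that the rescaled variance converges.

\begin{theorem}[Free energy statistics]\label{thm:main}
Let $G\in\{F,L\}$ and assume LLN separation. There are $c,C,\sigma\in(0,\infty)$,
depending only on $G$ and the laws of $\X,\Y$, such that
\[
 cn\le\Var(G(0,0;0,n))\le Cn\quad\text{for all }n
\]
and, as $n\to\infty$,
\[
 \frac{\Var(G(0,0;0,n))}{n}\to\sigma^2,\qquad
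 \frac{G(0,0;0,n)-\E G(0,0;0,n)}{\sqrt{\Var(G(0,0;0,n))}}\dto\mathsf N(0,1).
\]
\end{theorem}

We also treat the two companion results of \cite{Gin23}. Neither is used in the proof
of Theorem~\ref{thm:main}. The first contains \cite[Corollary 1.11]{Gin23}.

\begin{corollary}[Endpoints near the wall]\label{cor:near}
Let $G\in\{F,L\}$ and assume LLN separation. For $1\le j\le k$ let
$y_{j,n}\in[0,n]$ be even integers with $y_{j,n}=o(\sqrt n)$, and put
$G^{(j)}_n\coloneqq G(0,0;y_{j,n},n)$. Then $\Var(G^{(j)}_n)/n$ is positive and tends
to $\sigma^2$, and
\[
 \Biggl(\frac{G^{(j)}_n-\E G^{(j)}_n}{\sqrt{\Var(G^{(j)}_n)}}\Biggr)_{1\le j\le k}
 \dto(\mathsf z,\dots,\mathsf z),\qquad\mathsf z\sim\mathsf N(0,1).
\]
\end{corollary}

\begin{theorem}[Pinning]\label{thm:pinning}
Let $G\in\{F,L\}$. Assume LLN separation, and assume that $|\X|$ and $|\Y|$ have an
exponential moment. There are $c,C,k_0>0$ with the following property. Suppose that
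$\Pi(x_1,0;x_2,t)\ne\varnothing$ and that the integers $0<s_1<s_2<t$ satisfy
\begin{equation}\label{eq:range}
 s_2\ge k_0x_1\qquad\text{and}\qquad t-s_1\ge k_0x_2.
\end{equation}
Put $h\coloneqq s_2-s_1$, and let $\mathcal A$ be the set of paths in
$\Pi(x_1,0;x_2,t)$ that miss $\{0\}\times[s_1,s_2]$. Then
\begin{align*}
 \P\bigl(\Q^{(x_1,0);(x_2,t)}(\mathcal A)>Ce^{-ch}\bigr)&\le Ce^{-ch^{1/3}}
 &&\text{if }G=F,\\
 \P(\mathcal A\text{ contains a geodesic})&\le Ce^{-ch^{1/3}}
 &&\text{if }G=L.
\end{align*}
\end{theorem}

Condition \eqref{eq:range} holds automatically when the endpoints are on the wall. For
other endpoints, \cite[Theorem 1.4]{Gin23} is stated for all sufficiently long windows
inside $[x_1+1,t-x_2-1]$, so it claims more than Theorem~\ref{thm:pinning}. We show in
Remark~\ref{rem:range} that the estimate is false in that wider range.

\subsection{Idea of proof}
Consider the loss $D$ in free energy when the polymer is required to visit a given
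site $(0,m)$. Every path has exactly one excursion from the wall that starts at a
height $a\le m$ and ends at a height $b>m$. We replace that excursion by the paths
$(0,a)\to(0,m)\to(0,b)$. By LLN separation, the mean gain from this replacement grows
linearly in $b-a$, while its fluctuations are of smaller order. Summing over $a$ and
$b$ gives $\norm{D}_2\le B$, with $B$ independent of $m$ and of the length of the
polymer.

Everything else follows from this bound. Cutting the polymer into $N$ independent
pieces creates an error with standard deviation at most $4B\sqrt N$. For pieces of a
large fixed length this is a small multiple of $\sqrt n$, which gives the upper bound
on the variance and the Gaussian limit. A wall weight that exceeds its mean by $B+1$
raises the conditional mean of the free energy by at least $1$, because collecting it
costs at most $B$ on average. This gives the lower bound.

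\begin{remark}[Relation to earlier work]\label{rem:credit}
From \cite{Gin23} we keep the comparison of excursions with the bulk model, and the
row-by-row martingale, which is adapted there from \cite{Kes93}. We dispense with the
full-space limit shape, the pinning estimates, polymer ordering and coalescence, the
``local highways'' and their auxiliary scales, and the separate zero temperature
arguments. The Efron--Stein, Newman--Piza, and Lindeberg theorems are not needed
either. Our external inputs are a martingale moment inequality and the i.i.d.\
central limit theorem.

Decomposing along the excursion that covers a given site is a standard device for
disordered pinning and copolymer models. For those models, Albeverio--Zhou \cite{AZ96}
and Giacomin--Toninelli \cite[Theorem 2.9]{GT06} proved central limit theorems in the
localized phase. Lemma~\ref{lem:one} is close in spirit to the bound on finite-size
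corrections in \cite[Theorem 2.8]{GT06}.

That an additivity defect bounded in $L^2$ yields a possibly degenerate central limit
theorem is a result of Mathieu--Sisto \cite[Theorems 4.1 and 4.2]{MS20}, developed for
random walks on groups. Lemma~\ref{lem:many} and Section~\ref{sec:clt} are a condensed
form of their dyadic argument. See also \cite{CD13} for block decompositions in first
passage percolation. Bounding a variance from below by the contributions of single
weights is classical \cite{WA90,NP95}. Our contribution is to bound the defect
directly from LLN separation and to draw the whole theorem from that one bound.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and estimates means and moments.
Section~\ref{sec:additive} proves almost additivity, and Section~\ref{sec:main}
finishes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:near} and
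Theorem~\ref{thm:pinning} are proved in Sections~\ref{sec:near} and~\ref{sec:pinning}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Positive constants $c,C$ depend only on $G$ and the laws of $\X,\Y$, and may differ
between occurrences. We write $\ol\xi\coloneqq\xi-\E\xi$, $z_+\coloneqq\max(z,0)$, and
$\mu_p\coloneqq\max(\norm{\X}_p,\norm{\Y}_p)$.

It is convenient to leave out the first weight of each path. For nonempty
$A\subset\Pi(u;v)$, set
\[
 F[A]\coloneqq\log\sum_{\pi\in A}e^{H(\pi)-\omega(u)},\qquad
 L[A]\coloneqq\max_{\pi\in A}\bigl(H(\pi)-\omega(u)\bigr).
\]
For $A'\subset\Pi(v;w)$, let $AA'$ be the set of concatenations of a path in $A$ with
a path in $A'$. At either temperature,
\begin{equation}\label{eq:rules}
 G[AA']=G[A]+G[A'],\qquad\text{and}\qquad
 e^{G[A]}\le\sum_i e^{G[A_i]}\quad\text{if }A\subset\bigcup_iA_i.
\end{equation}
In particular $G[u;v]\coloneqq G[\Pi(u;v)]$ is superadditive:
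\begin{equation}\label{eq:super}
 G[u;w]\ge G[u;v]+G[v;w].
\end{equation}
For $b-a$ even and nonnegative, put $G_{a,b}\coloneqq G[(0,a);(0,b)]$. Thus
$G_{a,a}=0$ and
\begin{equation}\label{eq:first}
 G(0,0;0,n)=\omega(0,0)+G_{0,n}.
\end{equation}
The variable $G_{a,b}$ depends only on the rows $a+1,\dots,b$, and its law depends
only on $b-a$. For $b>a$, let $G^\exc_{a,b}\coloneqq G[A]$, where $A$ is the set of
\emph{excursions} from $(0,a)$ to $(0,b)$, that is, paths touching $\V$ only at their
endpoints.

\subsection{LLN comparisons}
From now on we assume LLN separation, and we fix $\gamma\in\R$ and $\delta>0$ with
$g^\bk<\gamma<\gamma+2\delta<g$. Removing the endpoints of an excursion of length $k$
leaves an arbitrary path from $(1,1)$ to $(1,k-1)$ in $\{x\ge1\}$. Hence
$\E G^\exc_{0,k}=\E G^\bk(0,0;0,k-2)+\E\Y$, so $\E G^\exc_{0,k}/k\to g^\bk$. Also
$\E G_{0,k}/k\to g$. Therefore, whenever the left sides are defined,
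\begin{equation}\label{eq:means}
 \E G^\exc_{a,b}\le\gamma(b-a)+C,\qquad
 \E G_{a,b}\ge(\gamma+2\delta)(b-a)-C.
\end{equation}

\subsection{A moment bound}
For $p\ge2$, martingale differences $d_t\in L^p$ satisfy
\begin{equation}\label{eq:burk}
 \Bigl\lVert\sum_td_t\Bigr\rVert_p^2\le(p-1)\sum_t\norm{d_t}_p^2;
\end{equation}
see \cite[Theorem 2.1]{Rio09}. For Theorem~\ref{thm:main} we need only $p=12$, with
any constant in place of $p-1$. That version is immediate from Burkholder's inequality.

\begin{lemma}[Free energy moments]\label{lem:moment}
Let $A\subset\Pi(u;v)$ be a nonempty set of paths with $k\ge1$ steps, and let $p\ge2$
satisfy $\mu_p<\infty$. Then
\[
 \bigl\lVert G[A]-\E G[A]\bigr\rVert_p\le3\sqrt p\,\mu_p\,k^{1/2+1/p}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_t$ be generated by the rows of height at most $t$. Let $G^t[A]$ be the
value of $G[A]$ after row $t$ is replaced by an independent copy $\omega'(\cdot,t)$.
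Then $G[A]-\E G[A]$ is the sum, over the $k$ rows on which it depends, of the
martingale differences
\[
 d_t\coloneqq\E\bigl[G[A]\mid\mathcal F_t\bigr]-\E\bigl[G[A]\mid\mathcal F_{t-1}\bigr]
 =\E\bigl[G[A]-G^t[A]\mid\mathcal F_t\bigr].
\]
Each path uses one site of row $t$, so
$|G[A]-G^t[A]|\le\max_x|\omega(x,t)-\omega'(x,t)|$, where the maximum is over the at
most $k+1\le2k$ sites of that row reachable from $u$. Bounding the $p$-th power of the
maximum by the sum of the $p$-th powers gives
$\norm{d_t}_p\le2\mu_p(2k)^{1/p}\le3\mu_pk^{1/p}$. Now apply \eqref{eq:burk}.
\end{proof}

\section{Free energy is almost additive}\label{sec:additive}

For even integers $r\le m\le s$, define the cost of a cut at height $m$ by
\[
 D_{r,m,s}\coloneqq G_{r,s}-G_{r,m}-G_{m,s}.
\]
It is nonnegative by \eqref{eq:super}. The next lemma is the main step of the paper.

\begin{lemma}[One cut has bounded cost]\label{lem:one}
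There is a constant $B<\infty$ such that $\norm{D_{r,m,s}}_2\le B$ for all even
$r\le m\le s$.
\end{lemma}

\begin{proof}
Since $D_{r,s,s}=0$, we may assume $m<s$. Classify the paths from $(0,r)$ to $(0,s)$
by the last height $a\le m$ and the first height $b>m$ at which they touch the wall.
By \eqref{eq:rules},
\[
 e^{G_{r,s}}\le\sum_{a,b}\exp\bigl(G_{r,a}+G^\exc_{a,b}+G_{b,s}\bigr),
\]
where the sum is over even $a,b$ with $r\le a\le m<b\le s$. Superadditivity gives
$G_{r,a}\le G_{r,m}-G_{a,m}$ and $G_{b,s}\le G_{m,s}-G_{m,b}$. Therefore
\begin{equation}\label{eq:key}
 e^{D_{r,m,s}}\le\sum_{a,b}e^{W_{a,b}},\qquad\text{where}\quad
 W_{a,b}\coloneqq G^\exc_{a,b}-G_{a,m}-G_{m,b}.
\end{equation}
At most $k$ of the pairs have $b-a=k$. For each such pair, \eqref{eq:means} and
Lemma~\ref{lem:moment} give
\[
 \E W_{a,b}\le C-2\delta k,\qquad\E\bigl|\ol W_{a,b}\bigr|^{12}\le Ck^7.
\]
Put $U\coloneqq\max_{a,b}\bigl(\ol W_{a,b}-\delta(b-a)\bigr)_+$. Then
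$W_{a,b}\le C+U-\delta(b-a)$ for every pair, and \eqref{eq:key} yields
\[
 0\le D_{r,m,s}\le C+U+\log\sum_{k\ge1}ke^{-\delta k}.
\]
Finally, since $(w-\delta k)_+^2\le w^{12}/(\delta k)^{10}$ for all real $w$,
\[
 \E U^2\le\sum_{a,b}\E\bigl(\ol W_{a,b}-\delta(b-a)\bigr)_+^2
 \le\sum_{k\ge1}k\cdot\frac{Ck^7}{(\delta k)^{10}}<\infty.
\]
These bounds do not depend on $r,m,s$.
\end{proof}

\begin{lemma}[Many cuts]\label{lem:many}
For even integers $t_0\le t_1\le\dots\le t_N$, the error
$R\coloneqq G_{t_0,t_N}-\sum_{i=1}^NG_{t_{i-1},t_i}$ satisfies
$\lVert\ol R\rVert_2\le4B\sqrt N$.
\end{lemma}

\begin{proof}
Let $\rho_j$ be the supremum of $\lVert\ol R\rVert_2$ over all choices of the $t_i$
with $N=2^j$. Then $\rho_0=0$. When $N=2^{j+1}$ we have
$R=R'+R''+D_{t_0,t_{N/2},t_N}$, where $R'$ and $R''$ are the errors for the two halves
of the list. They depend on disjoint sets of rows, so they are independent. Thus
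$\rho_{j+1}\le\sqrt2\,\rho_j+B$, and by induction
$\rho_j\le B(2^{j/2}-1)/(\sqrt2-1)$.

For general $N$, repeat the last point until the number of intervals is a power of
two, $2^j<2N$. This leaves $R$ unchanged, and $\sqrt2/(\sqrt2-1)<4$.
\end{proof}

\section{Variance grows linearly and fluctuations are Gaussian}\label{sec:main}

\subsection{The lower bound}
This is the only place where we use assumption \ref{A2}.

\begin{lemma}[Each wall weight contributes to the variance]\label{lem:lower}
For all $n$,
\[
 \Var(G_{0,n})\ge\frac n2\,\E\bigl(\ol\Y-B\bigr)_+^2>0.
\]
\end{lemma}

\begin{proof}
For $m\in\{2,4,\dots,n\}$ put $Y_m\coloneqq\omega(0,m)$ and
$\xi_m\coloneqq\E[\ol G_{0,n}\mid Y_m]$. Write $D\coloneqq D_{0,m,n}$, so that
\[
 G_{0,n}=Y_m+\bigl(G_{0,m}-Y_m+G_{m,n}\bigr)+D.
\]
Every path counted in $G_{0,m}$ ends at $(0,m)$, so the term in parentheses is a
function of the weights other than $Y_m$. Since $D\ge0$ and $\E D\le B$,
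\[
 \xi_m=\ol Y_m+\E[D\mid Y_m]-\E D\ge\ol Y_m-B.
\]
Hence $\E\xi_m^2\ge\E(\ol\Y-B)_+^2$, which is positive by \ref{A2}. The $\xi_m$ are
independent and centered, and $\E[\ol G_{0,n}\xi_m]=\E\xi_m^2$. The lemma now follows
from
\[
 0\le\E\Bigl(\ol G_{0,n}-\sum_m\xi_m\Bigr)^2=\Var(G_{0,n})-\sum_m\E\xi_m^2.\qedhere
\]
\end{proof}

\subsection{The upper bound and the Gaussian limit}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma_n\coloneqq\lVert\ol G_{0,n}\rVert_2/\sqrt n$. Fix an even $K\ge2$, let
$N\coloneqq\lfloor n/K\rfloor$, and set
\[
 T_n\coloneqq\sum_{i=1}^N\ol G_{(i-1)K,\,iK}.
\]
The summands are i.i.d.\ with mean zero and variance $K\sigma_K^2$. Apply
Lemma~\ref{lem:many} to the points $0,K,\dots,NK,n$. The leftover term $\ol G_{NK,n}$
spans fewer than $K$ rows, so it stays bounded in $L^2$ as $n\to\infty$. Therefore
\begin{equation}\label{eq:approx}
 \limsup_{n\to\infty}\frac{\lVert\ol G_{0,n}-T_n\rVert_2}{\sqrt n}
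 \le\frac{4B}{\sqrt K}.
\end{equation}
Since $\norm{T_n}_2/\sqrt n\to\sigma_K$, this gives
$\limsup_n|\sigma_n-\sigma_K|\le4B/\sqrt K$ for every even $K$. So $(\sigma_n)$ is
Cauchy and has a finite limit $\sigma$. By Lemma~\ref{lem:lower}, $\inf_n\sigma_n>0$.
The two terms on the right of \eqref{eq:first} are independent, so
$\Var(G(0,0;0,n))=\Var(\Y)+n\sigma_n^2$. This proves all the claims about the variance.

The i.i.d.\ central limit theorem gives $T_n/\sqrt n\dto\mathsf N(0,\sigma_K^2)$. By
\eqref{eq:approx}, for each $\theta\in\R$,
\[
 \limsup_{n\to\infty}
 \Bigl|\E e^{\mathrm i\theta\ol G_{0,n}/\sqrt n}-e^{-\theta^2\sigma_K^2/2}\Bigr|
 \le\frac{4B|\theta|}{\sqrt K}.
\]
Letting $K\to\infty$ shows that $\ol G_{0,n}/\sqrt n\dto\mathsf N(0,\sigma^2)$. By
\eqref{eq:first} and Slutsky's lemma, this is the stated Gaussian limit.
\end{proof}

\section{Endpoints near the wall}\label{sec:near}

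\begin{proof}[Proof of Corollary~\ref{cor:near}]
Let $v=(y,n)$ with $y\in[0,n]$ even. Two applications of \eqref{eq:super} give
\[
 G_{0,n-y}+G[(0,n-y);v]\le G[(0,0);v]\le G_{0,n+y}-G[v;(0,n+y)].
\]
Each of $G[(0,n-y);v]$ and $G[v;(0,n+y)]$ is a sum of $y$ weights along a single
straight path, so it has $L^2$ norm at most $\mu_2y$. Repeated use of
Lemma~\ref{lem:one} gives
$\norm{G_{0,n\pm y}-G_{0,n}}_2\le\frac y2(\norm{G_{0,2}}_2+B)$. Hence
\[
 \norm{G(0,0;y,n)-G(0,0;0,n)}_2\le Cy.
\]
For $y=y_{j,n}$ this is $o(\sqrt n)$, so both limits follow from
Theorem~\ref{thm:main}. Each variance is at least $\Var(\Y)>0$, because $\omega(0,0)$
is an independent summand of $G(0,0;y,n)$.
\end{proof}

\section{Pinning}\label{sec:pinning}

As in \cite[Section 3]{Gin23}, we take a union bound over excursions. Endpoints off
the wall are joined to it by straight paths, which avoids the full-space limit shape.

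\begin{proof}[Proof of Theorem~\ref{thm:pinning}]
Take $k_0\ge2$, to be increased below. For $\pi\in\mathcal A$, let $u=(x,a)$ be its
last point on the wall below height $s_1$, or its starting point if there is none. Let
$v=(y,b)$ be its first point on the wall above height $s_2$, or its final point if
there is none. Then $k\coloneqq b-a\ge h$, and at most $k$ pairs $(u,v)$ arise with a
given $k$. If $x>0$, then $u=(x_1,0)$ and $k\ge s_2\ge k_0x$ by \eqref{eq:range}. The
same reasoning applies to $y$, so in all cases
\begin{equation}\label{eq:slope}
 x+y\le2k/k_0\le k.
\end{equation}

Let $A_{u,v}$ consist of the paths from $u$ to $v$ that miss $\V$ strictly between
heights $a$ and $b$. Summing over the pairs that arise, put
\[
 W_{u,v}\coloneqq G[A_{u,v}]-G[u;v],\qquad S\coloneqq\sum_{u,v}e^{W_{u,v}}.
\]
If $G=F$, then \eqref{eq:rules} and \eqref{eq:super} give
$\Q^{(x_1,0);(x_2,t)}(\mathcal A)\le S$. If $G=L$ and $\mathcal A$ contains a
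geodesic, then some $W_{u,v}$ vanishes and $S\ge1$. Bounded values of $h$ can be
absorbed into $C$, so in both cases it suffices to prove
\begin{equation}\label{eq:S}
 \P(S>Ce^{-ch})\le Ce^{-ch^{1/3}}.
\end{equation}

Attaching the straight paths $(0,a-x)\to u$ and $v\to(0,b+y)$ turns each member of
$A_{u,v}$ into an excursion of length $k+x+y$. On the other hand, $\Pi(u;v)$ contains
all paths that run straight to $(0,a+x)$, continue freely to $(0,b-y)$, and then run
straight to $v$. By \eqref{eq:means} and \eqref{eq:slope}, for $k_0$ large enough,
\[
 \E W_{u,v}\le\E G^\exc_{a-x,b+y}-\E G_{a+x,b-y}+2\mu_1(x+y)
 \le-2\delta k+C(x+y+1)\le C-\delta k.
\]
The exponential moments give $\mu_p\le Cp$. By Lemma~\ref{lem:moment} and Markov's
inequality, for $p\ge2$,
\[
 \P\bigl(\ol W_{u,v}>\delta k/2\bigr)\le k\bigl(Cp^{3/2}k^{-1/2}\bigr)^p.
\]
For large $k$, take $p$ to be a small multiple of $k^{1/3}$. This bounds the
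probability by $Ce^{-ck^{1/3}}$, and increasing $C$ covers all $k$. By a union bound,
outside an event of probability $Ce^{-ch^{1/3}}$ every pair satisfies
$W_{u,v}\le C-\delta k/2$. In that case
$S\le C\sum_{k\ge h}ke^{-\delta k/2}\le Ce^{-ch}$, which proves \eqref{eq:S}.
\end{proof}

\begin{remark}[The window must be restricted]\label{rem:range}
A polymer started far from the wall does not approach it at maximal speed. To see this,
take $G=F$ and assume the hypotheses of \cite{Gin23}, under which $0<g<\infty$. Fix
$h\ge1$, and fix $\varepsilon\in(0,1)$ with $\log(1/\varepsilon)>2g$. Let $x\to\infty$
through even integers, let $t\ge3x$ be even and otherwise arbitrary, and put
\[
 u=(x,0),\quad s_1=x+1,\quad s_2=s_1+h,\quad
 m=\lfloor\varepsilon x\rfloor,\quad b=x+2m.
\]
For even $s\in[s_1,s_2]$ and large $x$, \eqref{eq:super} gives
\begin{equation}\label{eq:counter}
 \log\Q^{u;(0,t)}(\pi(s)=0)\le F[u;(0,s)]-F[u;(0,b)]+F_{s,b}+D_{s,b,t}.
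\end{equation}
There are at most $s^h$ paths from $u$ to $(0,s)$, each with $x+O(1)$ bulk weights and
$O(1)$ wall weights. A Chernoff bound and a union bound show that
$F[u;(0,s)]/x\to\E\X$ in probability. There are at least
$\binom xm\ge\varepsilon^{-m}$ paths from $u$ to $(0,b)$, so Jensen's inequality and
the positivity of the weights give
\[
 \E F[u;(0,b)]\ge(x-1)\E\X+m\log(1/\varepsilon).
\]
Also $\E F_{s,b}/x\to2\varepsilon g$. By Lemmas~\ref{lem:moment} and~\ref{lem:one},
the right side of \eqref{eq:counter} is at most
$-\varepsilon(\log(1/\varepsilon)-2g)x+o(x)$ in probability.

Thus $\Q^{u;(0,t)}(\mathcal A)\to1$ in probability for every fixed $h$. For large $h$
this is incompatible with the bound stated in \cite[Theorem 1.4]{Gin23}. The windows
used there to prove \cite[Theorem 1.7]{Gin23} do satisfy \eqref{eq:range}.
\end{remark}

\end{document}
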